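\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\hel}{\mathrm{hel}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}

\title{Unlikely Winners in Noisy Elections:\\
Approximate Counting under Many Linear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a given candidate wins an election with
$n$ uncertain voters and any number of candidates. In general this
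probability is NP-hard to approximate within any factor. We show that
the difficulty is governed by the largest lead $\Delta$ that the
candidate can possibly attain. For every scoring rule, for Approval,
and for Condorcet, the winning probability under random turnout and
the counting variants of constructive voter control can be approximated
within a factor $1\pm\eps$ in time
$\exp((n/\Delta)^2\,\mathrm{polylog})/\eps^{O(1)}$. This is
quasi-polynomial whenever $\Delta\ge n/\mathrm{polylog}\,n$, however
unlikely the victory is. Under the randomized exponential time
hypothesis the exponent $2$ is optimal, and quasi-polynomial time is
necessary. We also show that inverse-polynomial ballot noise yields a
quasi-polynomial scheme for Borda, Approval, and Condorcet with no
assumption on the lead. These results come from a general algorithm that
approximately counts the $0/1$ solutions of arbitrarily many linear
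inequalities, provided that one solution satisfies them all with slack.
\end{abstract}

\section{Introduction}

How likely is an upset? Suppose that we know the voters' preferences,
but not who will turn out, and that a candidate $p$ wins only if the
turnout is unusually favorable. Simulating the election will tell us
that $p$'s chances are small, but not how small. Yet we need the latter
to compare two outsiders, to condition on a surprising result, or to
count the ways in which an election can be controlled.

Wojtas, Magiera, Mi\k{a}sko, and Faliszewski~\cite{WMMF} modeled such
questions as counting variants of election control and proved that most
of them are \#P-hard. They pointed to approximation, and to voters with
individual turnout probabilities, as directions for further work. What
has been learned since is one-sided. The probability of \emph{losing} has
a fully polynomial randomized approximation scheme (FPRAS) for
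Condorcet and for scoring rules with polynomial scores. For the
probability of \emph{winning}, under Borda or Condorcet, it is NP-hard
even to decide whether the answer is zero~\cite{KK,IK}. The reason for the
asymmetry is that $p$ loses if one linear inequality fails, but wins
only if one inequality for every rival holds.

The hard instances behind these results are fragile: $p$ wins by a
narrow margin or not at all. We show that this feature is what makes
them hard. Scale the points so that a ballot is worth at most one, and
suppose that in \emph{some} turnout scenario $p$ leads every rival by
$\Delta$. With $n$ uncertain voters and $m$ candidates, we then
approximate the number of winning scenarios within a factor $1\pm\eps$
in time
\[
 \exp\bigl(O((1+n/\Delta)^2\ln(2n)\ln(2m))\bigr)
\]
times a polynomial in the input size and $1/\eps$. Thus, if $p$ could
conceivably win by one percent, then $p$'s chances can be estimated in
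quasi-polynomial time. Those chances may be exponentially small, and
they may come almost entirely from narrow victories. For polynomially
many candidates the running time stays subexponential until $\Delta$
drops to about $\sqrt n$. We prove that this whole trade-off is
essentially optimal under the randomized exponential time hypothesis.

The algorithm uses nothing about elections except that victory is a
system of linear inequalities. It estimates, with small relative error,
the probability that a sum of independent bounded random vectors lies
in a polytope with any number of facets (Theorem~\ref{thm:main}). The
vectors may be discrete, differently distributed, and given only by
samplers. As a special case it approximately counts the solutions of
$0/1$ integer programs with slack (Corollary~\ref{cor:ip}). The earlier
relative-error algorithms known to us need few constraints or
constraints of a special form.

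Our approach is to replace the constraints by a smooth convex penalty
and to run a Markov chain that resamples one voter at a time. We do not
prove that this chain mixes rapidly. We prove that every distribution
that the chain barely moves is close, in relative entropy, to the
stationary one. For continuous variables this would follow from
convexity. Discreteness causes an error at each voter, and our main
step is to bound this error by the information that the voter carries
about a short random list of the most dangerous rivals. The chain rule
then bounds the sum of all $n$ errors by the entropy of that one list.
It follows that the chain has no deep traps, which is enough for a
particle algorithm.

Section~\ref{sec:prelim} gives background, and
Section~\ref{sec:problems} defines the prediction problems and relates
them to linear systems. Section~\ref{sec:results} contains the
algorithm, its applications, and the lower bound. Earlier work is
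discussed in Section~\ref{sec:related}, and open questions in
Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Elections and Voting Systems.}\quad
An election has a set of $m\ge2$ candidates and a collection of
ballots. A \emph{scoring rule} has polynomial-time computable rational
scores $1=\alpha_1\ge\dots\ge\alpha_m=0$, and a ballot is a ranking that
gives $\alpha_i$ points to its $i$-th candidate. Examples are Borda,
with $\alpha_i=(m-i)/(m-1)$, and $k$-Approval. Under \emph{Approval}, a
ballot gives one point to each member of an arbitrary set of
candidates. In both cases the highest total wins. A \emph{Condorcet}
winner is preferred to each rival by a strict majority.

Fix a candidate $p$. The \emph{advantage} of a rival $c$ on a ballot is
$c$'s points minus $p$'s points. For Condorcet it is $1$ if the ballot
prefers $c$ to $p$, and $-1$ otherwise. An abstention has advantage $0$.
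The \emph{lead} of $p$ is minus the largest total advantage of a rival.
Under all these rules, which we call \emph{linear}, advantages lie in
$[-1,1]$ and $p$ is the unique winner exactly if the lead is positive.
\bigskip

\noindent\textbf{Probability.}\quad
We write $\TV$ for total variation distance, $\KL$ for relative entropy,
and $\hel(P,Q)=\|\sqrt P-\sqrt Q\|_2$ for Hellinger distance. We use the
chain rules for relative entropy and mutual information, and the standard
inequalities
\begin{equation}\label{eq:standard}
 \hel^2\le2\,\TV,\qquad \hel^2\le\KL,\qquad
 \E_Q\,y\le\KL(Q\|P)+\ln\E_P\,e^{y}.
\end{equation}
All constants, including those in $O(\cdot)$, are absolute unless we say
otherwise.
\bigskip

\noindent\textbf{Computational Complexity.}\quad
An algorithm \emph{estimates} a number $z$ if, given $\eps\in(0,1)$, it
outputs a value in $[(1-\eps)z,(1+\eps)z]$ with probability at least
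$3/4$. We write $\poly$ for a polynomial in the input size and $1/\eps$.
The \emph{randomized exponential time hypothesis} (rETH) states that,
for some $c>0$, no bounded-error algorithm solves 3SAT on $N$ variables
in time $2^{cN}$.

\section{Prediction Problems and Linear Systems}\label{sec:problems}

We consider the following problems. The first three come
from~\cite{WMMF}; the third also arises in lot-based voting~\cite{WX}.

\begin{definition}
Let $R$ be a linear rule. We are given the candidates, a designated
candidate $p$, and a collection of fixed ballots.
\begin{enumerate}
\item In $R$-\#CCAV we are also given $n$ unregistered voters and an
integer $k$. We count the sets of at most $k$ of them whose addition
makes $p$ the unique winner.
\item In $R$-\#CCDV we are also given an integer $k$, and $n$ is the
number of ballots. We count the sets of at most $k$ ballots whose deletion makes
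$p$ the unique winner.
\item In $R$-\textsc{Lot} we are also given $n$ unregistered voters and
an integer $i$. We ask for the probability that $p$ is the unique winner
when a uniformly random set of exactly $i$ of them joins.
\item In $R$-\textsc{Win} we are also given $n$ independent voters, each
with a distribution over ballots and abstention. We ask for the
probability that $p$ is the unique winner. Each distribution is given by
a sampler that has total variation error $\eta$ and runs in time
polynomial in the input size and $\log(1/\eta)$.
\end{enumerate}
\end{definition}

The last problem includes individual turnout probabilities~\cite{IK},
explicit ballot distributions~\cite{HAKW}, and Mallows
voters~\cite{KK}. We treat all four through one abstraction.

\begin{definition}
A \emph{linear system} consists of a vector $b\in\mathbb Q^m$ and
polynomial-time computable maps
$v_1,\dots,v_n\colon\{0,1\}^B\to\mathbb Q^m$ such that
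$\|v_j(u)-v_j(u')\|_\infty\le1$ for all $j,u,u'$. The number $B$ counts
toward the input size. Let $\mu$ be the uniform distribution on
$\Omega=(\{0,1\}^B)^n$. For $x\in\Omega$, put
\[
 S_c(x)=\sum_{j=1}^n v_j(x_j)_c-b_c\quad(1\le c\le m),\qquad
 M(x)=\max_{1\le c\le m}S_c(x).
\]
\end{definition}

In an election, $x_j$ is the random seed of voter $j$, the coordinates
are the rivals, and $v_j$ records the advantages (halved if necessary).
The fixed ballots determine $b$. Then $p$ is the unique winner exactly
if $M<0$.

\section{Results}\label{sec:results}

Our main result is the following theorem. Table~\ref{tab:results}
summarizes what we obtain for elections.

\begin{theorem}\label{thm:main}
Suppose we are given a linear system and numbers $\Delta>0$ and $L\ge0$
such that $\mu(M\le-\Delta)\ge e^{-L}$. Then $\mu(M<0)$ and $\mu(M\le0)$
can be estimated in time
\[
 \exp\bigl(O((1+L/\Delta)^2\ln(2n)\ln(2m))\bigr)\cdot\poly .
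\]
\end{theorem}

Taking $B=1$ and $L=n$ gives a statement about integer programs.

\begin{corollary}\label{cor:ip}
Let $A\in[-1,1]^{m\times n}$, $b$, and $\Delta>0$ be rational, and
suppose that $Ax\le b-\Delta\mathbf 1$ for some $x\in\{0,1\}^n$. Then the
number of $0/1$ solutions of $Ax\le b$ can be estimated in time
$\exp(O((1+n/\Delta)^2\ln(2n)\ln(2m)))\cdot\poly$.
\end{corollary}

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
\hline
Problem & Assumption & Time exponent & Reference\\
\hline
\textsc{Win} & lead $\Delta$ has probability $\ge e^{-L}$
 & $(1+L/\Delta)^2$ & Theorem~\ref{thm:win}\\
\#CCAV, \#CCDV & lead $\Delta$ is possible
 & $(1+n/\Delta)^2$ & Theorem~\ref{thm:control}\\
\textsc{Lot} & lead $\Delta$ is possible
 & $(1+n/\Delta)^2$ & Theorem~\ref{thm:lot}\\
\textsc{Win} (Borda, Approval, Condorcet) & noise $\delta$, $n\ge8\ln 2m$
 & $\ln^2(m/\delta)$ & Corollary~\ref{cor:noise}\\
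\hline
Condorcet-\#CCAV, lower bound & lead $\Delta$ is possible
 & $(n/\Delta)^{2-o(1)}$ & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\caption{The cost of estimation for linear rules. In the first four rows,
an entry $t$ means time $\exp(t\cdot\mathrm{polylog}(nm))\cdot\poly$. The
last row assumes rETH.}\label{tab:results}
\end{table}

\subsection{Smoothing the Constraints}\label{sec:smooth}

Fix a linear system and an integer $\theta\ge1$, and let
\[
 T=\lceil\ln 2n\rceil,\qquad \beta=\frac1{20\theta T},\qquad
 K_*=\frac\theta\beta=20\theta^2T,\qquad \Lambda=K_*\ln 2m .
\]
Add a coordinate $0$ in which $S(x)$ and all $v_j$ vanish. For
$S\in\R^{m+1}$ and real $0<K\le K_*$, define
\[
 w(S)=\sum_{c=0}^m e^{\beta S_c},\qquad
 \sigma_c(S)=\frac{e^{\beta S_c}}{w(S)},\qquad f(S)=K\ln w(S).
\]
The function $f$ is convex. Its gradient $K\beta\sigma$ is nonnegative
and has sum at most $\theta$. Its second derivative in a direction
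$a\in[-1,1]^{m+1}$ is at most $K\beta^2\le1/(20T)$. Moreover,
\begin{equation}\label{eq:f}
 K\beta\max_cS_c\le f(S)\le K\beta\max_cS_c+\Lambda,\qquad
 \nabla f(S)\cdot S\ge f(S)-\Lambda.
\end{equation}
The last inequality holds because $f(S)-\nabla f(S)\cdot S$ is $K$ times
the entropy of $\sigma(S)$. Let $\mu_K$ be the distribution on $\Omega$
proportional to $e^{-f(S(x))}$, and let $\mu_0=\mu$.

The \emph{signal} of a point $S$ is a random list $Y=(c_1,\dots,c_R)$ of
coordinates. Its length has the negative binomial distribution defined by
\begin{equation}\label{eq:nb}
 \E\,z^R=(2-z)^{-K}\qquad(|z|<2),
\end{equation}
so $\E R=K$. Its entries are drawn independently from $\sigma(S)$. The
signal is used only in the analysis. A nonnegative integer variable with
mean $K$ has entropy at most $1+\ln(1+K)$. Hence, however $S$ is
distributed, the entropy of $Y$ is at most
\begin{equation}\label{eq:entropy}
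 K\ln(m+1)+1+\ln(1+K)\le3\Lambda.
\end{equation}

Convexity gives information about derivatives, whereas a voter can only
make a step of unit length. The next lemma says that the two agree if
the step has little effect on the distribution of the signal.

\begin{lemma}\label{lem:step}
Let $\kappa$ be a nonzero finitely supported measure on $\R^{m+1}$, let
$a\in[-1,1]^{m+1}$, and put $h(z)=\int e^{-f(S+za)}\,d\kappa(S)$. For
$k\in\{0,1\}$, draw $S$ with probability proportional to
$\kappa(S)e^{-f(S+ka)}$, and draw a signal $Y$ of $S+ka$. Let $\E_k$
denote the expectation in this experiment and $P_k$ the law of $Y$. Then
\[
 \ln\frac{h(0)}{h(1)}\le\E_0[\nabla f(S)\cdot a]
   +O\bigl(\hel(P_0,P_1)+e^{-T}\bigr).
\]
\end{lemma}

\begin{proof}
Put $d=\ln(h(0)/h(1))$ and $H(z)=e^{dz}h(z)/h(0)$, so that
$H(0)=H(1)=1$. Since $H'(0)=d-\E_0[\nabla f(S)\cdot a]$, our task is to
bound $H'(0)$ from above. For $|\operatorname{Im}z|\le2T$ the number
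$w(S+za)$ has positive real part, so $H$ is analytic in this strip.

\medskip\noindent\emph{Expressing $H$ through the signal.}
For real $t$ with $|t|\le T$, define
\[
 \gamma=d-\beta\sum_{r=1}^Ra_{c_r},\qquad
 F_t=e^{\ii dt}\prod_{r=1}^R\bigl(2-e^{\ii\beta ta_{c_r}}\bigr),\qquad
 \xi_t=(1+\beta^2t^2)^R .
\]
For $\zeta=e^{\ii\beta ta_c}$ we have $(2-\zeta)\zeta=1-(1-\zeta)^2$ and
$|1-\zeta|\le\beta|t|$. Therefore
\begin{equation}\label{eq:xi}
 |F_t-e^{\ii\gamma t}|\le\xi_t-1,\qquad
 \E\,\xi_t^2=\bigl(2-(1+\beta^2t^2)^2\bigr)^{-K}
 \le e^{3K\beta^2t^2}\le e^{|t|}.
\end{equation}
If $Y$ is a signal of a fixed point $S'$, then \eqref{eq:nb} gives
\[
 \E F_t=e^{\ii dt}\Bigl(\sum_c\sigma_c(S')e^{\ii\beta ta_c}\Bigr)^{-K}
       =e^{\ii dt}\,e^{f(S')-f(S'+\ii ta)},\qquad
 \E\gamma=d-\nabla f(S')\cdot a .
\]
Consequently $H(k+\ii t)=\E_kF_t$ and $H'(k)=\E_k\gamma$ for $k=0,1$.
For $s\in[0,1]$, the bound on the second derivative gives
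$f(S+sa)\ge(1-s)f(S)+sf(S+a)-1/160$, so $H(s)\le2$ by H\"older's
inequality. Using signals of $S+sa$, we get
$|H(s+\ii t)|\le H(s)\,\E\xi_t\le2e^{|t|/2}$.

\medskip\noindent\emph{A contour integral.}
As in the proof of the Abel--Plana formula, integrate
$\pi(H(z)-1)/\sin^2(\pi z)$ around the rectangle
$0\le\operatorname{Re}z\le1$, $|\operatorname{Im}z|\le T$. The only poles
are the boundary points $0$ and $1$. They are at most simple, with
residues $H'(0)/\pi$ and $H'(1)/\pi$, so the principal value of the
integral is $\ii(H'(0)+H'(1))$. The horizontal sides contribute
$O(e^{T/2}/\sinh^2\pi T)=O(e^{-T})$. On the vertical sides
$\sin^2(\pi z)=-\sinh^2(\pi t)$, and $H(\bar z)=\overline{H(z)}$. Hence
\[
 \frac{H'(0)+H'(1)}2=-\pi\int_0^T
 \frac{\operatorname{Re}\,(H(1+\ii t)-H(\ii t))}{\sinh^2\pi t}\,dt+O(e^{-T}).
\]
Subtracting $(H'(1)-H'(0))/2=(\E_1-\E_0)\gamma/2$, we obtain
\begin{equation}\label{eq:psi}
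 H'(0)=(\E_1-\E_0)\psi+O(e^{-T}),\qquad
 \psi=1-\frac\gamma2+\pi\int_0^T\frac{1-\operatorname{Re}F_t}{\sinh^2\pi t}\,dt .
\end{equation}
The exchange of expectation and integral is justified by
\eqref{eq:xi} and $\E_k\gamma^2<\infty$.

\medskip\noindent\emph{Bounding $\psi$.}
The classical formula
$\int_0^\infty\frac{\sin\gamma t}{e^{2\pi t}-1}\,dt
=\frac14\coth\frac\gamma2-\frac1{2\gamma}$
and an integration by parts give
\[
 1-\frac\gamma2+\pi\int_0^\infty\frac{1-\cos\gamma t}{\sinh^2\pi t}\,dt
 =\frac{\gamma}{e^\gamma-1}=:g(\gamma),\qquad g(0)=1.
\]
Thus $\psi=g(\gamma)+\varrho$, where, by \eqref{eq:xi},
\[
 |\varrho|\le\pi\int_0^T\frac{\xi_t-1}{\sinh^2\pi t}\,dt+O(1).
\]
For $t\le1$ we have $\xi_t-1\le t^2\xi_1$, and for $1\le t\le T$ the
$L^2$ norm of $\xi_t$ is at most $e^{t/2}$. By Minkowski's inequality,
$\E_k\varrho^2=O(1)$ for $k=0,1$. Since
$|P_1-P_0|=(\sqrt{P_1}+\sqrt{P_0})\,|\sqrt{P_1}-\sqrt{P_0}|$, the
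Cauchy--Schwarz inequality gives
$(\E_1-\E_0)\varrho=O(\hel(P_0,P_1))$.

It remains to handle $g$. We have $0<g(\gamma)\le1+\max(0,-\gamma)$, and
so $g(\gamma)^2\le2(1+e^{-\gamma})$. For $|y|\le\beta$ we have
$2-e^y\ge(1-2\beta^2)e^{-y}$. Writing $\sigma=\sigma(S+a)$ and using
\eqref{eq:nb},
\begin{align*}
 \E_1e^{-\gamma}
 &=e^{-d}\,\E_1\Bigl(2-\sum_c\sigma_ce^{\beta a_c}\Bigr)^{-K}
 \le(1-2\beta^2)^{-K}e^{-d}\,\E_1\Bigl(\sum_c\sigma_ce^{-\beta a_c}\Bigr)^{-K}\\
 &=(1-2\beta^2)^{-K}e^{-d}\,\frac{h(0)}{h(1)}\le2 .
\end{align*}
So $\E_1g(\gamma)^2\le6$. Finally, $g>0$ and
$P_1-P_0\le2\sqrt{P_1}\,|\sqrt{P_1}-\sqrt{P_0}|$, which gives
$(\E_1-\E_0)g(\gamma)\le2\sqrt6\,\hel(P_0,P_1)$. Substituting both bounds
into \eqref{eq:psi} completes the proof.
\end{proof}

\subsection{Locally Stationary Distributions}

For a distribution $\nu$ on $\Omega$, let $\nu^{(j)}$ be the result of
drawing $x\sim\nu$ and then resampling $x_j$ from $\mu_K$ conditioned on
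the other coordinates. Put $\delta_j(\nu)=\TV(\nu,\nu^{(j)})$. The
following inequality is the core of the paper.

\begin{lemma}\label{lem:transport}
There is a constant $C_0\ge1$ such that any two distributions $\nu,\rho$
on $\Omega$ have a coupling $(x,x')$ with
\[
 \E\bigl[\nabla f(S(x))\cdot(S(x')-S(x))\bigr]\ge
 \KL(\nu\|\mu)-\KL(\rho\|\mu)-C_0\Lambda-C_0(\theta+B)\sum_{j=1}^n\delta_j(\nu).
\]
\end{lemma}

\begin{proof}
We build the coupling one voter at a time. Suppose that $x_{<j}$ and
$x'_{<j}$ have been drawn. Until the last paragraph, everything is
conditioned on them. Let $r$ and $\tilde r$ be the conditional laws of
$x_j$ under $\nu$ and $\nu^{(j)}$, and let $q$ be the conditional law of
$x'_j$ under $\rho$. Let $U$ be uniform on $\{0,1\}^B$, and let $\delta$
be the total variation distance between the conditioned $\nu$ and
$\nu^{(j)}$. These two distributions give the same law to $x_{<j}$, so the
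mean of $\delta$ over $x_{<j}$ is $\delta_j(\nu)$.

Under $\nu^{(j)}$, the conditional law of $(x_j,x_{>j})$ has the form
\begin{equation}\label{eq:form}
 \kappa(x_{>j})\,e^{-f(S(x))}
\end{equation}
for some weights $\kappa$. Changing $x_j$ changes $f$ by at most $\theta$.
Hence $\tilde r$ has full support, and $\varphi=\ln(\tilde r/U)$ satisfies
$|\varphi|\le\theta$.

\medskip\noindent\emph{The coupling.}
Let $J$ be a maximal coupling of $\tilde r$ and $q$. Draw $x_j\sim r$, and
then draw $u'$ from $J(x_j,\cdot)/\tilde r(x_j)$. The law of $u'$ is within
$\delta$ of $q$, so we can obtain $x'_j\sim q$ by altering $u'$ with
probability at most $\delta$. Proceeding in this way gives $x\sim\nu$ and
$x'\sim\rho$. Given all the choices up to step $j$, the law of $x_{>j}$ is
$\nu(\cdot\mid x_{\le j})$.

Let $t_j$ be the conditional expectation of
$\nabla f(S(x))\cdot(v_j(x'_j)-v_j(x_j))$, a quantity of absolute value at
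most $\theta$. Replacing $x'_j$ by $u'$ costs at most $\theta\delta$, and
then replacing $\nu$ by $\nu^{(j)}$ costs at most $2\theta\delta$. Thus
\begin{equation}\label{eq:tj}
 t_j\ge\sum_{u,u'}J(u,u')\;
 \E_{\nu^{(j)}}\bigl[\nabla f(S(x))\cdot(v_j(u')-v_j(u))\bigm|x_j=u\bigr]
 -3\theta\delta .
\end{equation}

\medskip\noindent\emph{One step.}
Let $Y$ be a signal of $S(x)$. Let $Q$ be its law under $\nu$, let $P_u$
be its law under $\nu^{(j)}$ given $x_j=u$, and put
$\chi(u)=\hel(P_u,Q)\le\sqrt2$. By \eqref{eq:form}, Lemma~\ref{lem:step}
applies with $a=v_j(u')-v_j(u)$ and $h(0)/h(1)=\tilde r(u)/\tilde r(u')$.
So, for $u\ne u'$ and a constant $C$, the expectation in \eqref{eq:tj} is
at least
\[
 \varphi(u)-\varphi(u')-C\bigl(\chi(u)+\chi(u')+e^{-T}\bigr).
\]
For $u=u'$ it is zero. We now average over $J$. First,
\[
 \sum_{u,u'}J(u,u')(\varphi(u)-\varphi(u'))
 =\KL(\tilde r\|U)-\KL(q\|U)+\KL(q\|\tilde r).
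\]
Second, since $J$ is maximal,
$\sum_{u\ne u'}J(u,u')(\chi(u)+\chi(u'))=\sum_u|q(u)-\tilde r(u)|\chi(u)$.
Apply the last inequality in \eqref{eq:standard} to the bounded function
$y=C\chi\operatorname{sign}(q-\tilde r)$. It gives
\[
 C\sum_u|q(u)-\tilde r(u)|\chi(u)
 \le\KL(q\|\tilde r)+\E_{\tilde r}[e^y-1-y]
 \le\KL(q\|\tilde r)+O(\E_{\tilde r}\chi^2).
\]
The two occurrences of $\KL(q\|\tilde r)$ cancel, and we are left with
\begin{equation}\label{eq:tj2}
 t_j\ge\KL(\tilde r\|U)-\KL(q\|U)-O\bigl(\E_{\tilde r}\chi^2+e^{-T}+\theta\delta\bigr).
\end{equation}

\medskip\noindent\emph{Returning from $\nu^{(j)}$ to $\nu$.}
We have $\KL(r\|U)=\KL(r\|\tilde r)+\E_r\varphi$ and
$\E_r\varphi\le\KL(\tilde r\|U)+2\theta\delta$. Also,
\[
 \KL(r\|\tilde r)\le\sum_{u:\,r(u)>\tilde r(u)}(r(u)-\tilde r(u))
 \Bigl(1+\ln\frac1{\tilde r(u)}\Bigr)\le(1+\theta+B)\delta .
\]
Next, $\E_{\tilde r}\chi^2$ is the squared Hellinger distance between the
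law of $(x_j,Y)$ under $\nu^{(j)}$ and the product $\tilde r\otimes Q$.
Use the triangle inequality, passing through the law of $(x_j,Y)$ under
$\nu$ and through $r\otimes Q$. By \eqref{eq:standard},
$\E_{\tilde r}\chi^2\le3(2\delta+I+2\delta)$, where $I$ is the mutual
information of $x_j$ and $Y$ under the conditioned $\nu$. So
\eqref{eq:tj2} becomes
\[
 t_j\ge\KL(r\|U)-\KL(q\|U)-O\bigl(I+e^{-T}+(\theta+B)\delta\bigr).
\]

Now average over $x_{<j}$ and $x'_{<j}$, and sum over $j$. By the chain
rule, the first two terms add up to $\KL(\nu\|\mu)-\KL(\rho\|\mu)$. The
information terms add up to
$\sum_jI(x_j;Y\mid x_{<j})=I(x;Y)$, which is at most $3\Lambda$ by
\eqref{eq:entropy}. Since $ne^{-T}\le1$, the lemma follows.
\end{proof}

We draw two consequences. The first concerns the lazy Metropolis chain
for $\mu_K$. With probability $1/2$ it stays put. Otherwise it picks a
uniformly random $j$, proposes a state $x'$ by replacing $x_j$ with a
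uniformly random string, and accepts with probability
$\min(1,e^{f(S(x))-f(S(x'))})$.

\begin{lemma}\label{lem:kernel}
Let $D=3e^{2C_0\Lambda}$. For a suitable number
$O(e^{4\theta}n^3(\theta+B)^3)$ of steps of this chain, the resulting
kernel $Q$ satisfies $Q(x,x')\le D\mu_K(x')$ for all $x,x'\in\Omega$.
\end{lemma}

\begin{proof}
Put $s=e^{-2C_0\Lambda}$. Let $A$ be a nonempty set with $\mu_K(A)\le s$,
and apply Lemma~\ref{lem:transport} to $\nu=\mu_K(\cdot\mid A)$ and
$\rho=\mu_K$. By convexity, the left-hand side there is at most
$\E_\rho f-\E_\nu f$. Hence
\[
 2C_0\Lambda\le\KL(\nu\|\mu_K)
 =\E_\nu f+\KL(\nu\|\mu)-\E_\rho f-\KL(\rho\|\mu)
 \le C_0\Lambda+C_0(\theta+B)\sum_j\delta_j(\nu).
\]
On $A$ we have $\nu^{(j)}\le\nu$, so $\delta_j(\nu)$ is the probability
that resampling $x_j$ leaves $A$. Resampling makes any given change to $x_j$
with probability at most $2^{-B}e^\theta$. The Metropolis chain makes it with
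probability at least $2^{-B}e^{-\theta}/(2n)$. So one step of the chain from
$\nu$ leaves $A$ with probability at least
$\Phi=e^{-2\theta}/(2n(\theta+B))$.

The rest is a standard argument (cf.~\cite{GMT}). Let $P$ be the
transition matrix. Take norms in $L^2(\mu_K)$, and let
$\calD(g)=\frac12\sum_{x,x'}\mu_K(x)P(x,x')(g(x)-g(x'))^2$. Suppose that
$g\ge0$ has support of measure at most $s$. Integrating the expansion
bound over the level sets of $g^2$ and using Cauchy--Schwarz gives
\[
 \Phi\|g\|^2\le\tfrac12\sum_{x,x'}\mu_K(x)P(x,x')|g(x)^2-g(x')^2|
 \le\sqrt{2\calD(g)}\,\|g\| .
\]
Now let $g_t=P^t(x,\cdot)/\mu_K$. By Markov's inequality the support of
$(g_t-1/s)_+$ has measure at most $s$, so
\[
 \calD(g_t)\ge\calD((g_t-1/s)_+)\ge\tfrac{\Phi^2}2\|(g_t-1/s)_+\|^2
 \ge\tfrac{\Phi^2}2\bigl(\|g_t\|^2-2/s\bigr).
\]
As $P$ is lazy and reversible, $\|g_{t+1}\|^2\le\|g_t\|^2-\calD(g_t)$. Thus
\[
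 \|g_{t+1}\|^2-2/s\le(1-\Phi^2/2)(\|g_t\|^2-2/s).
\]
Initially $\|g_0\|^2=1/\mu_K(x)\le2^{nB}e^{\theta n}$. So for some
$t=O(\Phi^{-2}n(\theta+B))$ we have $\|g_t\|^2\le3/s=D$ for every starting
state. Finally, $P^{2t}(x,x')/\mu_K(x')$ is the inner product of two such
densities, and hence is at most $D$.
\end{proof}

The second consequence is a bound on the probability of every translate of
the feasible region. From now on $Z=\E_\mu\,w(S(x))^{-K_*}$. Note that
$Z\le1$, because $S_0=0$.

\begin{lemma}\label{lem:tail}
Let $K=K_*$, $\lambda=\E_{\mu_K}\nabla f(S(x))$, and $C_1=C_0+1$. Then, for
every $y\in\R^{m+1}$,
\[
 \mu(S\le y)\le Z\,e^{C_1\Lambda+\lambda\cdot y}.
\]
\end{lemma}

\begin{proof}
Assume that the left-hand side is positive. Apply
Lemma~\ref{lem:transport} to $\nu=\mu_K$, for which all $\delta_j$ vanish,
and $\rho=\mu(\cdot\mid S\le y)$. Since $\nabla f\ge0$, we have
$\E[\nabla f(S(x))\cdot S(x')]\le\lambda\cdot y$. Together with
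\eqref{eq:f}, this gives
\[
 \lambda\cdot y-\E_{\mu_K}f+\Lambda\ge\KL(\mu_K\|\mu)+\ln\mu(S\le y)-C_0\Lambda .
\]
It remains to note that $\E_{\mu_K}f+\KL(\mu_K\|\mu)=-\ln Z$.
\end{proof}

\subsection{The Algorithm}

Lemma~\ref{lem:kernel} does not give samples from $\mu_K$. It does say
that no starting state can make the chain overweight any region by more
than a factor $D$. This suffices for sequential Monte Carlo. The variance
calculation below is of a known type~\cite{CDG}.

\begin{lemma}\label{lem:smc}
Suppose that $M(x)\le0$ for some $x$. Let $\calE\subseteq\Omega$ be a
nonempty event decidable in polynomial time, and let $A\ge3$ be a given
number with
\[
 Z\max_{x\in\calE}w(S(x))^{K_*}\le A\,\mu(\calE).
\]
Then $\mu(\calE)$ can be estimated in time $(Ae^{\Lambda})^{O(1)}\cdot\poly$.
\end{lemma}

\begin{proof}
We have $M\le n$ everywhere, so $0\le K_*\ln w\le\Lambda+\theta n$. Let
$\ell=\lceil\Lambda+\theta n\rceil$. For $0\le t\le\ell$, put
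$K_t=tK_*/\ell$ and $Z_t=\E_\mu w^{-K_t}$. Put $Z_{\ell+1}=\mu(\calE)$.
Define weights
\[
 G_t=w^{-K_*/\ell}\in[1/e,1]\quad(t<\ell),\qquad
 G_\ell=\mathbf 1_\calE\,w^{K_*}.
\]
For every $t\le\ell$ we have $\E_{\mu_{K_t}}G_t=Z_{t+1}/Z_t$ and
$G_t\le AZ_{t+1}/Z_t$. Let $Q_t$ be the kernel of Lemma~\ref{lem:kernel}
for $K=K_t$.

The algorithm keeps $N=\lceil10(\ell+1)A^2D^2/\eps^2\rceil$ particles. At
level $0$ they are independent samples from $\mu$. Each particle of level
$t+1$ independently picks a parent of level $t$, with probability
proportional to $G_t$, and applies $Q_{t+1}$ to it. Write
$\langle g\rangle_t$ for the average of a function $g$ over level $t$. Set
$\hat Z_0=1$ and $\hat Z_{t+1}=\hat Z_t\langle G_t\rangle_t$. The output is
$\hat Z_{\ell+1}$.

Fix $1\le u\le\ell+1$. Define $V_{u-1}=G_{u-1}$ and
$V_t=G_t\cdot Q_{t+1}V_{t+1}$ for $t<u-1$. Stationarity and backward
induction give $\E_{\mu_{K_t}}V_t=Z_u/Z_t$. Lemma~\ref{lem:kernel} then
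gives $V_t\le ADZ_u/Z_t$. The sequence $\hat Z_t\langle V_t\rangle_t$, for
$0\le t<u$, is a martingale with mean $Z_u$ and last term $\hat Z_u$. Given
the earlier levels, $\hat Z_t$ is fixed and the particles of level $t$ are
independent. So the $t$-th term has conditional variance at most
$\hat Z_t^2(ADZ_u/Z_t)^2/N$. Thus $\hat Z_u$ is unbiased, and the numbers
$r_t=\E\hat Z_t^2/Z_t^2$ satisfy
\[
 r_u\le1+\frac{A^2D^2}N\sum_{t<u}r_t .
\]
By induction, $r_{\ell+1}\le(1+A^2D^2/N)^{\ell+1}\le1+\eps^2/8$. By
Chebyshev's inequality the relative error exceeds $\eps$ with probability
at most $1/8$.

To implement the algorithm with random bits, run it with $\eps/2$ and
compute the weights and probabilities to a number of bits logarithmic in
the total number of operations. This changes the output by a factor of at
most $1\pm\eps/4$, except with probability $1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
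Let $\calE$ be the event $M<0$ or the event $M\le0$. Take
$\theta=\lceil8(1+L/\Delta)\rceil$, so that $L\le\theta\Delta/8$. We must
achieve time $e^{O(\Lambda)}\cdot\poly$.

If $\theta\Delta<8C_1\Lambda$, then $\mu(\calE)\ge e^{-L}\ge e^{-C_1\Lambda}$,
and direct sampling suffices.

Otherwise, let $K=K_*$ and apply Lemma~\ref{lem:tail} with
$y=(0,-\Delta,\dots,-\Delta)$. The entries of $\lambda$ sum to $\theta$, so
\[
 \theta-\lambda_0\le\frac{L+C_1\Lambda}\Delta\le\frac\theta4,
 \qquad\text{that is,}\qquad \E_{\mu_K}[1-\sigma_0]\le\frac14 .
\]
Wherever $M\ge0$ we have $\sigma_0\le1/2$. Hence $\mu_K(\calE)\ge1/2$.
Since $w\ge1$, this gives $\mu(\calE)\ge Z/2$. On $\calE$ we have
$w^{K_*}\le e^\Lambda$. So Lemma~\ref{lem:smc} applies with $A=2e^\Lambda$.
\end{proof}

\subsection{Uncertain Voters and Voter Control}

In this section $R$ is any linear rule, $m$ is the number of candidates,
and $\Delta\ge1$ is part of the input.

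\begin{theorem}\label{thm:win}
Given $L$ such that $p$'s lead is at least $\Delta$ with probability at
least $e^{-L}$, we can estimate $R$-\textsc{Win} in time
$\exp(O((1+L/\Delta)^2\ln(2n)\ln(2m)))\cdot\poly$.
\end{theorem}

\begin{proof}
If $\Delta>2n$, then $p$ always wins. Otherwise $L\le2n\cdot L/\Delta$, so a
polynomial in $L$ fits within the time bound. Run the samplers with error
$\eps e^{-L}/(10n)$, using some number $B$ of random bits each. This changes
the probability of any event by at most $\eps e^{-L}/10$. Halve the
advantages to get a linear system, and apply Theorem~\ref{thm:main} with
$\Delta/2$, $L+1$, and $\eps/2$.
\end{proof}

For example, suppose that each uncertain voter turns out with an individual
probability in $[q,1-q]$, and that some turnout gives $p$ a lead of
$\Delta$. Then we may take $L=n\ln(1/q)$. The time is quasi-polynomial
when $q\ge n^{-O(1)}$ and $\Delta\ge n/\mathrm{polylog}\,n$.

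A little noise makes the assumption on the lead automatic. Call an instance
\emph{$\delta$-noisy} if it has no fixed ballots and each voter, with
probability $\delta$, casts a uniformly random ballot. The voters'
behavior is otherwise arbitrary. Put $g=1$ for Condorcet, $g=1/2$ for
Approval, and $g=1-(\alpha_2+\dots+\alpha_m)/(m-1)$ for a scoring rule. We
have $g\ge1/2$ for Borda, and for $k$-Approval with $k\le m/2$.

\begin{corollary}\label{cor:noise}
On $\delta$-noisy instances with $n\ge2g^{-2}\ln2m$, we can estimate
$R$-\textsc{Win} in time
$\exp(O(g^{-2}\ln^2(m/\delta)\ln(2n)\ln(2m)))\cdot\poly$.
\end{corollary}

\begin{proof}
With probability at least $(\delta/m)^n$, every voter casts a random ballot
that ranks $p$ first (or approves $p$). Given this event, the advantages of a
fixed rival are independent, lie in $[-1,0]$, and have mean $-g$. By
Hoeffding's inequality and a union bound, the lead is then at least $gn/2$
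with probability at least $1/2$. Apply Theorem~\ref{thm:win} with
$\Delta=gn/2$ and $L=n\ln(m/\delta)+1$.
\end{proof}

We turn to the counting problems of~\cite{WMMF}.

\begin{theorem}\label{thm:control}
If some allowed control action gives $p$ a lead of at least $\Delta$, then
$R$-\#CCAV and $R$-\#CCDV can be estimated in time
$\exp(O((1+n/\Delta)^2\ln(2n)\ln(2m)))\cdot\poly$.
\end{theorem}

\begin{proof}
Let $x_j\in\{0,1\}$ indicate that voter $j$ is added (or deleted), and
let $|x|=\sum_jx_j$. Changing one $x_j$ changes the lead by at most $1$. If
$2k<\Delta$, then every allowed action succeeds, and the answer is a sum of
binomial coefficients.

Otherwise, form the linear system with one coordinate for each rival and
one more coordinate equal to $|x|-(k+1)$. The answer is $2^n\mu(M<0)$. Take
the promised action and drop $\lfloor\Delta/2\rfloor$ of its voters, or all
of them if there are fewer. The resulting $x$ has $M(x)\le-\Delta/2$. Apply
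Theorem~\ref{thm:main} with $\Delta/2$ and $L=n$.
\end{proof}

A turnout of exactly $i$ voters needs a separate argument. An equation has
no slack, and relative error is not preserved when we subtract two values
of \#CCAV.

\begin{theorem}\label{thm:lot}
If some set of exactly $i$ unregistered voters gives $p$ a lead of at least
$\Delta$, then $R$-\textsc{Lot} can be estimated in time
$\exp(O((1+n/\Delta)^2\ln^2(2n)\ln(2m)))\cdot\poly$.
\end{theorem}

\begin{proof}
Let $\calE\subseteq\{0,1\}^n$ consist of the winning sets of size $i$. It
suffices to estimate $\mu(\calE)$. We use a linear system with one
coordinate for each rival and two further coordinates, $+$ and $-$. Define
the parameters of Section~\ref{sec:smooth} with
$\theta=\lceil16(1+n/\Delta)\rceil$ and $K=K_*$. Let
$s=\lceil C_2\Lambda/\theta\rceil$ for a large constant $C_2\ge2C_1$. For a
rival $c$, let $S_c$ be $c$'s total advantage plus $2s$. Let $S_+=|x|-i$ and
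$S_-=i-|x|$.

If $2\min(i,n-i)<\Delta$, then every set of size $i$ wins. If $\Delta<8s$,
then $n\le\theta\Delta/16=O(\Lambda)$, and we enumerate all sets. Assume that
neither case holds, and let $k=\lfloor\Delta/2\rfloor\ge\Delta/4$.

The promised set has $M\le0$. By adding or removing $k$ voters we obtain,
for either sign, a set with $S_+=\pm k$, $S_-=\mp k$, and $S_c\le-\Delta/4$
for every rival $c$. Let $\lambda$ be as in Lemma~\ref{lem:tail}, let $\tau$
be the sum of $\lambda_c$ over the rivals, and let
$\eta=|\lambda_+-\lambda_-|$. Applying that lemma for the two signs gives
\[
 (\tau+\eta)\Delta/4\le n+C_1\Lambda\le\theta\Delta/8,
 \qquad\text{so}\qquad\tau+\eta\le\theta/2 .
\]

For an integer $\ell\ge0$, consider the points with $\ell\le M<\ell+1$, and
split them according to $|x|$. Apply Lemma~\ref{lem:tail} to each part, with
$y_0=0$, $y_c=\ell+1$ for the rivals, and $y_\pm=\pm(|x|-i)$. The total
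measure of these points is at most
$(n+1)Ze^{C_1\Lambda+\theta(\ell+1)/2}$. On them $e^{-f}\le e^{-\theta\ell}$,
by \eqref{eq:f}. Since $\theta s\ge C_2\Lambda$ and $C_2$ is large, all
$\ell\ge s$ together contribute at most $Z/2$ to $Z=\E_\mu e^{-f}$. Hence
$Z\le2\mu(M<s)$.

A set with $M<s$ gives $p$ a lead greater than $s$, and its size differs
from $i$ by less than $s$. So it is within Hamming distance $s$ of $\calE$,
and $Z\le2(n+1)^s\mu(\calE)$. On $\calE$ we have $f\le\Lambda+2\theta s$.
Lemma~\ref{lem:smc} therefore applies with
$A=2(n+1)^se^{\Lambda+2\theta s}=e^{O(\Lambda\ln2n)}$.
\end{proof}

The prediction model of~\cite{WMMF} first draws the number $i$ of
participants from an arbitrary distribution. Averaging the estimates of
Theorem~\ref{thm:lot} handles this model, provided that a lead of $\Delta$
is possible for each $i$ in the support.

\subsection{Optimality}

We show that the dependence on $n/\Delta$ cannot be improved for linear
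rules in general, and hence not in Theorem~\ref{thm:main}. The use of
Hadamard matrices follows the hardness proof for discrepancy of Charikar,
Newman, and Nikolov~\cite{CNN}.

\begin{theorem}\label{thm:lower}
Assume rETH and fix $\eta>0$. No randomized algorithm approximates
Condorcet-\#CCAV, with $k=n$, within a factor of $2$
\begin{enumerate}
\item in time $\exp(n^{2a-\eta})\cdot\poly$ on instances where a lead of
$n^{1-a}$ is possible, for any fixed $0<a<1/2$; or
\item in time $\exp((\ln n)^{2a-\eta})\cdot\poly$ on instances where a lead
of $n/(\ln n)^a$ is possible, for any fixed $a>1$.
\end{enumerate}
This holds even for instances of size polynomial in $n$.
\end{theorem}

\begin{proof}
We start from a standard consequence of the sparsification
lemma~\cite{IPZ}, the PCP theorem with quasi-linear size~\cite{Din}, and
degree reduction~\cite{PY}. There are constants $d$ and $\gamma>0$ for which
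the following problem has, under rETH, no algorithm running in time
$\exp(O(r^{1-\eta'}))$ for any $\eta'>0$. The input is a 3CNF formula with $r$
clauses, each on three distinct variables, in which each variable occurs at
most $d$ times. We must distinguish satisfiable formulas from those in which
every assignment falsifies at least $\gamma r$ clauses. Below, constants may
depend on $d$ and $\gamma$, and $r$ is large.

\medskip\noindent\emph{Equations.}
Give each clause two new variables, so that there are at most $5r$
variables. Introduce a $0/1$ unknown for each literal, and let $x$ be the
vector of these at most $10r$ unknowns. For each variable, require its two
literals to sum to $1$. For each clause, require its three literals and two
new variables to sum to $3$, and the five opposite literals to sum to $2$.

A satisfying assignment extends to a solution. In the other case, every $x$
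violates at least $\gamma r/d$ equations. Indeed, a clause falsified by the
values that $x$ gives to the positive literals has a violated equation of
its own, or one at one of its variables. In both cases there is a fractional
solution: give $1/2$ to the original literals, $3/4$ to the new variables,
and $1/4$ to their negations.

Color the clauses with $3d$ colors so that clauses of one color share no
variable. The clause equations of one color, together with the equations of
the variables that they miss, partition the unknowns into at most $5r$
blocks. The variable equations alone give one more partition. For each of
these $3d+1$ partitions, assign to its blocks distinct columns of a Hadamard
matrix $(H_{ij})$ of order between $5r$ and $10r$. Let $e_j(x)$ be the
left-hand side minus the right-hand side of the equation of block $j$. For
each row $i$, form the two affine functions $\pm\sum_jH_{ij}e_j(x)$.

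This gives $O(r)$ functions $\ell$, each with coefficients $\pm1$ and an
integer constant term of size $O(r)$. Let $v(x)=\max_\ell\ell(x)$. If the
formula is satisfiable, then $v(x)=0$ for some $x$. In the other case, for
every $x$ some partition has $\|e(x)\|_2^2=\Omega(r)$. Since
$\|He\|_\infty\ge\|e\|_2$, we get $v(x)\ge c_0\sqrt r$ for a constant $c_0>0$.
In both cases, randomized rounding of the fractional solution shows that
some $x^*$ has $v(x^*)=O(\sqrt{r\ln r})$.

\medskip\noindent\emph{The election.}
Let $g$ be the least odd integer with $g\ge16\sqrt r/c_0$. Let $N$ be a
multiple of $4$, chosen below, with $N/\sqrt{r\ln r}\to\infty$ and
$\ln N=o(\sqrt r)$. Put $y=3N/4$. The candidates are $p$ and the pairs
$(\ell,s)$ with $s\in\mathbb Z_g$. Define
$\varsigma\colon\mathbb Z_g\to\{\pm1\}$ to be $1$ on $1,\dots,(g-1)/2$ and $-1$
elsewhere, so that its values sum to $-1$.

Any pattern of advantages $\pm1$ is realized by some ranking. Each unknown
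becomes an unregistered voter, on whose ballot the advantage of $(\ell,s)$ is
the coefficient of that unknown in $\ell$. For each $t\in\mathbb Z_g$ we add $N$
unregistered voters of type $t$, on whose ballots the advantage of $(\ell,s)$
is $\varsigma(s-t)$.

The two ballots $c>p>\text{others}$ and $\text{others}>c>p$ give $c$ an
advantage of $2$ and every other rival an advantage of $0$. Exchanging $c$
and $p$ gives $-2$. Using such pairs as the fixed ballots, we arrange that if
$Y_t$ voters of type $t$ join, then the total advantage of $(\ell,s)$ is
\[
 \ell(x)+\sum_t\varsigma(s-t)Y_t+y-o_\ell,
\]
where $o_\ell\in\{1,2\}$ is chosen to make the constant term even. We have
$n=\Theta(N\sqrt r)$, and the instance has size polynomial in $n$. Taking
$x=x^*$ and all $Y_t=N$ gives $p$ a lead of at least $N/4-v(x^*)\ge N/5$.
This is at least $n/(C\sqrt r)$ for a constant $C$.

\medskip\noindent\emph{The gap.}
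Let each unregistered voter join with probability $1/2$, and put
$\omega=2^N3^{-y}$. As $y$ is the mode of the binomial distribution with
parameters $N$ and $3/4$, we have $\Pr[Y_t=y]\ge\omega/(N+1)$. If the formula
is satisfiable, then $p$ wins whenever $v(x)=0$ and all $Y_t=y$. So $p$ wins
with probability at least
\[
 2^{-10r}\bigl(\omega/(N+1)\bigr)^g .
\]
In the other case, suppose that $p$ wins. Take an $\ell$ attaining $v(x)$ and
sum the advantages of the candidates $(\ell,s)$ over $s$. This shows that
$\sum_tY_t>g(y+c_0\sqrt r-2)$. Since $\E\,3^{Y_t}=2^N$, Markov's inequality
bounds the winning probability by
\[
 \bigl(\omega\,3^{-c_0\sqrt r+2}\bigr)^g .
\]
The ratio of the two bounds is at least
$2^{-10r}e^{gc_0\sqrt r/2}\ge2^r$. Thus a factor-$2$ approximation
distinguishes the two cases.

For the first claim, take $N=\Theta(r^{1/(2a)-1/2})$, large enough that
$n^a\ge C\sqrt r$. Then $n^{2a}=O(r)$. For the second, take
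$N=\Theta(\exp((C\sqrt r)^{1/a}))$, so that $(\ln n)^a\ge C\sqrt r$ and
$(\ln n)^{2a}=O(r)$. Both choices satisfy our requirements on $N$ and give the
promised lead. In both cases the reduction and the hypothetical algorithm
together take time $\exp(O(r^{1-\eta'}))$ for some $\eta'>0$, a contradiction.
\end{proof}

The first reduction runs in polynomial time. So approximation is NP-hard
already for leads of $n^{1-a}$, with $a>0$ arbitrarily small.

\section{Related Work}\label{sec:related}

Election control was introduced by Bartholdi, Tovey, and Trick~\cite{BTT},
and its counting variants by Wojtas et al.~\cite{WMMF}. Hazon et
al.~\cite{HAKW} studied explicit ballot distributions. They gave a
polynomial-time algorithm for a fixed number of candidates and proved
\#P-hardness in general. Bachrach, Betzler, and Faliszewski~\cite{BBF} used
sampling to obtain additive approximations.

The closest papers to ours are those of Kenig and Kimelfeld~\cite{KK}, on
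random preferences, and of Imber and Kimelfeld~\cite{IK}, on individual
turnout probabilities. They give an FPRAS for losing and rule out
multiplicative approximation for winning in the worst case. The latter
paper also computes the winning probability exactly for Plurality and Veto.
We know of no earlier relative-error algorithm for winning that covers all
scoring rules, Approval, or Condorcet with an unbounded number of
candidates under an assumption such as ours. Corollary~\ref{cor:noise} is in
the spirit of the smoothed analysis of social choice~\cite{Xia,FHP}, which
has mostly concerned the asymptotic likelihood of paradoxes.

For $0/1$ solutions of linear inequalities, Dyer et al.~\cite{DFK} gave a
mildly exponential approximation algorithm for few knapsack constraints.
Morris and Sinclair~\cite{MS} and Dyer~\cite{Dye} gave an FPRAS for any fixed
number of them. With many constraints, O'Donnell, Servedio, and
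Tan~\cite{OST} achieve small additive error deterministically.
Barvinok~\cite{Bar} approximates a smoothed count in quasi-polynomial time
under a weak-interaction condition. The mean-field theory of Chatterjee and
Dembo~\cite{CD} and Eldan~\cite{Eld} applies to penalties such as our $f$, but
it determines only the logarithm of the probability, up to a polynomially
large error. The recent schemes for perfect matchings~\cite{OAI} and for common
bases of two matroids~\cite{CL} need no slack, but they rely on the special
structure of their constraints. Like us, Chen and Liu~\cite{CL} begin by
replacing hard constraints with a penalty.

Our proof borrows several ideas. Lemma~\ref{lem:transport} is modeled on the
HWI inequality of Otto and Villani~\cite{OV}; see~\cite{GRST} for discrete
versions. It uses the sequential coupling of Marton~\cite{Mar}. Charging errors
to mutual information is familiar from correlation rounding~\cite{RT}. The
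study of locally stationary distributions in place of mixing times was
proposed by Liu et al.~\cite{LMRRW}. Particle algorithms of the kind we use go
back at least to Aldous and Vazirani~\cite{AV}, and were analyzed for multimodal
targets by Mathews and Schmidler~\cite{MaS}. The new ingredients are the signal
and Lemmas~\ref{lem:step} and~\ref{lem:transport}, which bound the total cost of
discreteness by the entropy of the signal.

\section{Conclusions and Future Work}\label{sec:conclusions}

For linear voting rules, the worst-case cost of estimating a candidate's
chances is $\exp((n/\Delta)^2)$, up to lower-order factors in the exponent and
assuming rETH for the lower bound. Here $\Delta$ is the best lead available to
the candidate. The upper bound holds for counting control, for individual
turnout probabilities, and for turnouts of a prescribed size. It extends to
sums of independent bounded random vectors in general.

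Our algorithms are quasi-polynomial, not polynomial, and their constants are far
from practical. Theorem~\ref{thm:lower} excludes polynomial time for leads of
$n/(\ln n)^a$ with $a>1$, but it leaves open an FPRAS for leads linear in $n$.
The extra factor $\ln2n$ in our exponent has one source: the error $e^{-T}$ in
Lemma~\ref{lem:step} is paid once per voter. Our lower bound concerns Condorcet
only, and other linear rules may allow a better dependence on $n/\Delta$.
Finally, our method does not cover Maximin or uncertainty about the set of
candidates, where victory is no longer a single linear system with bounded
coefficients.

\end{document}
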